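\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{mdframed}

\numberwithin{equation}{section}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{eje}[defi]{Example}
\newtheorem{rem}[defi]{Remark}

\DeclareMathOperator{\divop}{div}
\DeclareMathOperator{\Tan}{Tan}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\framework}{\boldsymbol{\mathcal{F}}}
\newcommand{\step}[2]{\par\medskip$\diamond$ {\sc Step #1}: #2\\}

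\title[A direct proof for fibered gradient flows]{A direct proof of well-posedness for fibered gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peszek and Poyato showed that an energy which is $\lambda$-convex along fibered generalized geodesics has a unique, locally Lipschitz and exponentially stable gradient flow, and that this flow solves a continuity equation along the fibers. We give a short proof of their theorem, for every marginal $\nu$ and every $\lambda\in\RR$, including the equivalence of the three notions of gradient flow. It assumes neither the metric theory of gradient flows nor the differential calculus on the Wasserstein space. Two observations carry the argument: 1) a proximal step of size $(e^{\lambda h}-1)/\lambda$ satisfies the integrated evolution variational inequality over a time $h$ exactly, and such steps compose; 2) rescaled barycenters of optimal plans converge weakly in a fixed Hilbert space, and the limit is both the velocity of the flow and minus a subgradient of the energy.
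\end{abstract}

\maketitle

\section{Introduction}

Since the work of {\sc R. Jordan}, {\sc D. Kinderlehrer} and {\sc F. Otto} \cite{JKO,O}, many dissipative PDEs have been studied as gradient flows for the Wasserstein distance $W_2$. In heterogeneous systems each particle carries, besides its position $x$, a label $\omega$ that never changes, such as a natural frequency or a species. The law $\nu$ of the labels is then conserved, and the natural distance $W_{2,\nu}$ only moves mass inside the fibers $\omega=\mbox{const}$. The gradient flow of an energy $\EE$ for this distance is the system
\begin{equation}\label{E-intro}
\partial_t\mu+\divop_x(\bu\mu)=0,\qquad -\bu_t\in\partial_{W_{2,\nu}}\EE[\mu_t]\quad\mbox{for a.e. }t>0.
\end{equation}
As $\EE$ may couple the fibers, \eqref{E-intro} does not split into classical gradient flows.

{\sc K. Bashiri} and {\sc A. Bovier} \cite{BB} developed a theory of \eqref{E-intro} when $\nu$ is the Lebesgue measure on a torus and $x\in\RR$. The general case is due to {\sc J. Peszek} and {\sc D. Poyato} \cite{PP}, whose main abstract result can be summarized as follows.

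\medskip
\begin{mdframed}
{\bf Theorem A.} Let $\nu\in\mathcal{P}(\RR^d)$ and $\lambda\in\RR$, and let $\EE$ be proper, lower semicontinuous and $\lambda$-convex along fibered generalized geodesics. Then each datum of finite energy is the starting point of exactly one solution of \eqref{E-intro}. The solution is locally Lipschitz and has finite slope for $t>0$, and two solutions satisfy $W_{2,\nu}(\mu^1_t,\mu^2_t)\leq e^{-\lambda t}W_{2,\nu}(\mu_0^1,\mu_0^2)$. Solutions of \eqref{E-intro}, curves of maximal slope and solutions of the evolution variational inequality (EVI) are the same curves. The precise statements are Theorems \ref{T-equivalence} and \ref{T-A}.
\end{mdframed}
\medskip

Both \cite{BB} and \cite{PP} take existence from the metric theory of {\sc L. Ambrosio}, {\sc N. Gigli} and {\sc G. Savar\'e} \cite[Theorem 4.0.4]{AGS}, and then rebuild the second part of that book in the fibered setting in order to reach \eqref{E-intro}. In \cite{PP} this involves the description of absolutely continuous curves and the derivative of $W_2$ on each fiber \cite[Theorems 8.3.1 and 8.4.7]{AGS}, the stability of optimal plans by way of Young measures, and a subdifferential made of plans. Other generation theorems are available, see \cite{CD} and the recent works \cite{ASS,CHS,L}, but they would only replace the first of these two stages.

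Our goal is to shorten both stages and to prove both in full. Section \ref{sec:prelim} lists the textbook facts that we use. Section \ref{sec:fibered} constructs the velocity of a curve, and Section \ref{sec:flows} constructs the flow and proves Theorem A. Appendix \ref{app} contains two examples concerning the formulation in \cite{PP}.

\subsection{Main goal 1: the velocity field}

Fix a time $t$ and consider the barycentric displacements of optimal plans from $\mu_t$ to $\mu_{t+h}$, divided by $h$. They are bounded in the single Hilbert space $L^2_{\mu_t}$ and they are tangent. Hence they converge weakly as $h\to0$, and Taylor's formula shows that the limit solves the continuity equation. The same barycenters enter \emph{linearly} in an upper bound for the squared distance, so weak convergence suffices to pass between the EVI and \eqref{E-intro}. We never take a limit of plans. In particular, the bad behavior of disintegrations under narrow convergence, which is a central obstacle in \cite{PP}, plays no role.

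For $W_2$, the tangency of barycenters and the upper bound are known \cite[Proposition 8.5.4 and Theorem 10.2.2]{AGS}. So is the relation between rescaled plans and a previously constructed velocity \cite[Proposition 8.4.6]{AGS}. We can reverse the usual order because tangency has a direct proof, which consists in composing a Moreau envelope with a perturbation of the identity (Lemma \ref{L-tangent}). We have not seen that proof elsewhere.

\subsection{Main goal 2: the flow}

We use the derivative-free form of the EVI of {\sc S. Daneri} and {\sc G. Savar\'e} \cite{DS}, and regard it as a transitive relation $\mu\xrightarrow{h}\mu'$ between two measures. A proximal step of size $(e^{\lambda h}-1)/\lambda$ satisfies this relation with no error. Discrete and continuous solutions are thus objects of one kind, which we call chains, and a single telescoping sum gives convergence of the scheme, uniqueness and the rate $e^{-\lambda t}$. No interpolants, residual estimates or Gr\"onwall lemmas are needed.

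The proximal inequality is that of \cite[Section 4.1]{AGS}, and our step size corresponds to the modified exponent $\tau^{-1}\log(1+\lambda\tau)$ used in that book. The comparison of dyadic grids comes from the treatment of $\lambda=0$ by {\sc L. Ambrosio} and {\sc N. Gigli} \cite{AG}, see also \cite{ASS}. The regularity estimates, and the idea of comparing a curve of maximal slope with a solution restarted from it, are taken from {\sc M. Muratori} and {\sc G. Savar\'e} \cite[Sections 3 and 4]{MS}. For us one proximal step replaces the restarted solution.

\begin{rem}[Relation with the statement in \cite{PP}]\label{R-statement}
We prove \cite[Theorem 3.35]{PP} together with the equivalence and the minimal selection principle of \cite[Theorem 3.34]{PP}, with the same definitions. The two a priori bounds displayed in \cite[Theorem 3.35(ii)]{PP} must be read as in their source \cite[Theorem 4.0.4]{AGS}: they require $\lambda\geq0$, and the first one bounds $\EE[\mu_t]$ rather than $\EE[\mu_0]$. Otherwise they fail (Example \ref{X-quadratic}). We prove them in this form, along with versions for all $\lambda\in\RR$. Our argument also avoids \cite[Proposition 3.32]{PP}, which is used there to obtain \eqref{E-intro} but does not hold as stated (Example \ref{X-empty}).
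\end{rem}

\section{Preliminaries}\label{sec:prelim}

We use basic real analysis, and the disintegration and gluing of probability measures \cite[Section 5.3]{AGS}. Beyond these, we only need the following facts.

\begin{pro}[Classical optimal transport]\label{P-classical}
~
\begin{enumerate}[label=(\roman*)]
\item The metric space $(\mathcal{P}_2(\RR^d),W_2)$ is complete and separable \cite[Theorem 6.18]{V09}.
\item Between two Borel families $\{\mu^\omega\}$, $\{\sigma^\omega\}$ in $\mathcal{P}_2(\RR^d)$ there is a Borel family of optimal plans \cite[Corollary 5.22]{V09}.
\item An optimal plan between two measures in $\mathcal{P}_2(\RR^d)$ is concentrated on $\{(x,x'):x'\in\partial\psi(x)\}$ for some proper, lower semicontinuous, convex function $\psi$ \cite[Theorem 2.12]{V03}.
\end{enumerate}
\end{pro}

\begin{pro}[Moreau envelope {\cite[Propositions 2.6 and 2.11]{B}}]\label{P-Moreau}
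Let $\psi:\RR^d\to(-\infty,+\infty]$ be proper, lower semicontinuous and convex, and let $\varepsilon>0$. Then $\psi_\varepsilon(z):=\min_x\{\psi(x)+|z-x|^2/(2\varepsilon)\}$ is of class $C^1$, its gradient is $\varepsilon^{-1}$-Lipschitz, and
$$\nabla\psi_\varepsilon(x+\varepsilon y)=y\qquad\mbox{whenever }y\in\partial\psi(x).$$
\end{pro}

A curve $\bmu=(\mu_t)$ in a complete metric space $(\XX,W)$ is in $AC^2_{\rm loc}(0,T;\XX)$ if $W(\mu_s,\mu_t)\leq\int_s^t m$ for $0<s<t<T$, with $m\in L^2_{\rm loc}(0,T)$. Its metric derivative $|\bmu'|(t):=\lim_{h\to0}W(\mu_t,\mu_{t+h})/|h|$ then exists a.e. and lies in $L^2_{\rm loc}$ \cite[Theorem 1.1.2]{AGS}. We allow $T=\infty$ here.

For random vectors, $\|\cdot\|$ is the $L^2$ norm. If $Y_\theta:=(1-\theta)Y_0+\theta Y_1$, then
\begin{equation}\label{E-Hilbert}
\|Y_\theta-X\|^2=(1-\theta)\|Y_0-X\|^2+\theta\|Y_1-X\|^2-\theta(1-\theta)\|Y_0-Y_1\|^2.
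\end{equation}

\section{Fibered Wasserstein space}\label{sec:fibered}

\subsection{Fibered optimal transport}

From now on $\nu\in\mathcal{P}(\RR^d)$ is fixed, and we drop it from the notation.

\begin{defi}[Fibered space and plans]
The space $\XX:=\mathcal{P}_{2,\nu}(\RR^{2d})$ consists of the probability measures $\mu(x,\omega)=\mu^\omega(x)\otimes\nu(\omega)$ with $\int|x|^2\,d\mu<\infty$. Its distance $W:=W_{2,\nu}$ is given by
$$W^2(\mu,\sigma):=\int W_2^2(\mu^\omega,\sigma^\omega)\,d\nu(\omega).$$
A plan from $\mu$ to $\sigma$ is the law $\gamma$ of a random vector $(X,Y,\omega)$ with $(X,\omega)\sim\mu$ and $(Y,\omega)\sim\sigma$. We write $\gamma\in\Gamma_o(\mu,\sigma)$ if $\|X-Y\|=W(\mu,\sigma)$.
\end{defi}

These are the $\nu$-admissible plans of \cite{PP}, with the common label written once. Disintegration in $\omega$ shows that every plan has $\|X-Y\|\geq W(\mu,\sigma)$, with equality exactly when $\nu$-a.e. fiber $\gamma^\omega$ is optimal. Thus $\Gamma_o(\mu,\sigma)\neq\emptyset$ by Proposition \ref{P-classical}(ii).

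The space $(\XX,W)$ is complete. Indeed, if $\sum_nW(\mu_n,\mu_{n+1})<\infty$, then $\sum_nW_2(\mu_n^\omega,\mu_{n+1}^\omega)<\infty$ for $\nu$-a.e. $\omega$. The limits $\mu^\omega$ of $\mu_n^\omega$ form a Borel family, and Fatou's lemma gives $\mu\in\XX$ and $W(\mu_n,\mu)\leq\sum_{k\geq n}W(\mu_k,\mu_{k+1})$.

\subsection{Tangent vectors and absolutely continuous curves}

We denote by $\langle\cdot,\cdot\rangle_\mu$ and $\|\cdot\|_\mu$ the scalar product and norm of $L^2_\mu:=L^2_\mu(\RR^{2d},\RR^d)$.

\begin{defi}[Tangent space and barycentric displacement]
The space $\Tan_\mu$ is the closure in $L^2_\mu$ of $\{\nabla_x\varphi:\varphi\in C_c^\infty(\RR^{2d})\}$. For $\gamma=\gamma^{x,\omega}(x')\otimes\mu(x,\omega)\in\Gamma_o(\mu,\sigma)$ we set
$$\bb_\gamma(x,\omega):=\int(x'-x)\,d\gamma^{x,\omega}(x').$$
\end{defi}

Note that $\|\bb_\gamma\|_\mu\leq W(\mu,\sigma)$, and that $\langle\bxi,\bb_\gamma\rangle_\mu=\int\bxi(x,\omega)\cdot(x'-x)\,d\gamma$ for $\bxi\in L^2_\mu$.

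\begin{lem}[Barycentric displacements are tangent]\label{L-tangent}
If $\gamma\in\Gamma_o(\mu,\sigma)$, then $\bb_\gamma\in\Tan_\mu$.
\end{lem}

\begin{proof}
Let $\bw\in L^2_\mu$ be orthogonal to $\Tan_\mu$. We must show that $\langle\bw,\bb_\gamma\rangle_\mu=0$.

\step{1}{Reduction to one fiber.}
Test $\bw$ with $\nabla f(x)\zeta(\omega)$, where $\zeta\in C^\infty_c(\RR^d)$ and $f$ ranges over a countable $C^1$-dense subset of $C_c^\infty(\RR^d)$. It follows that, for $\nu$-a.e. $\omega$,
\begin{equation}\label{E-divfree}
\int\bw(x,\omega)\cdot\nabla f(x)\,d\mu^\omega(x)=0\qquad\mbox{for all }f\in C_c^\infty(\RR^d).
\end{equation}
For $\nu$-a.e. $\omega$ we also know that $x$, $\bw(x,\omega)$ and $B(x):=x+\bb_\gamma(x,\omega)$ are in $L^2_{\mu^\omega}$, and that $\gamma^\omega$ is optimal with conditional laws $\gamma^{x,\omega}$. Fix such an $\omega$. By mollification, cut-off and dominated convergence, \eqref{E-divfree} holds for all $f\in C^1(\RR^d)$ whose gradient grows at most linearly. Since $x=\nabla(|x|^2/2)$, it suffices to approximate $B$ in $L^2_{\mu^\omega}$ by such gradients.

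\step{2}{Approximation of $B$.}
Let $\psi$ be given by Proposition \ref{P-classical}(iii) for $\gamma^\omega$. The sets $\partial\psi(x)$ are closed and convex, so $B(x)\in\partial\psi(x)$ for $\mu^\omega$-a.e. $x$. Given $p\in C_c^\infty(\RR^d,\RR^d)$ and $\varepsilon>0$, define
$$f(x):=\psi_\varepsilon(x+\varepsilon p(x)),\qquad G(x):=(\nabla\psi_\varepsilon)(x+\varepsilon p(x)).$$
By Proposition \ref{P-Moreau} we have $B(x)=(\nabla\psi_\varepsilon)(x+\varepsilon B(x))$, and hence $|G-B|\leq|p-B|$ $\mu^\omega$-a.e. The gradient $\nabla f=G+\varepsilon(Dp)^\top G$ grows at most linearly and, with norms in $L^2_{\mu^\omega}$,
$$\|\nabla f-B\|\leq\|p-B\|+\varepsilon\|Dp\|_\infty\big(\|B\|+\|p-B\|\big).$$
We conclude by choosing first $p$ close to $B$ and then $\varepsilon$ small.
\end{proof}

By a \emph{velocity field} of a curve $\bmu$ we mean a Borel field $\bu_t(x,\omega)$ such that $t\mapsto\|\bu_t\|_{\mu_t}$ is locally integrable and $\partial_t\mu+\divop_x(\bu\mu)=0$ in the sense of distributions on $(0,T)\times\RR^{2d}$.

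\begin{pro}[Tangent field]\label{P-velocity}
Every $\bmu\in AC^2_{\rm loc}(0,T;\XX)$ has a velocity field with $\bu_t\in\Tan_{\mu_t}$ for a.e. $t$. It is unique up to null sets, and we call it the tangent field. For a.e. $t$ we have $\|\bu_t\|_{\mu_t}\leq|\bmu'|(t)$ and, for all $\sigma\in\XX$ and all $\gamma\in\Gamma_o(\mu_t,\sigma)$,
\begin{equation}\label{E-super}
W^2(\mu_{t+h},\sigma)\leq W^2(\mu_t,\sigma)-2h\langle\bu_t,\bb_\gamma\rangle_{\mu_t}+o(|h|)
\end{equation}
as $h\to0$ from either side.
\end{pro}

\begin{proof}
Let $\{\varphi_j\}_{j\in\mathbb{N}}$ be $C^1$-dense in $C_c^\infty(\RR^{2d})$, so that $\{\nabla_x\varphi_j\}$ is dense in every tangent space. The functions $a_j(t):=\int\varphi_j\,d\mu_t$ are locally absolutely continuous, because $|a_j(t)-a_j(s)|\leq\|\nabla_x\varphi_j\|_\infty W(\mu_s,\mu_t)$.

\step{1}{Construction at a fixed time.}
Fix $t$ at which $|\bmu'|(t)$ and all the $a_j'(t)$ exist. Choose $\eta_h\in\Gamma_o(\mu_t,\mu_{t+h})$ and put $\bv_h:=\bb_{\eta_h}/h$. Then $\bv_h\in\Tan_{\mu_t}$ by Lemma \ref{L-tangent}, and $\limsup_{h\to0}\|\bv_h\|_{\mu_t}\leq|\bmu'|(t)$. Taylor's formula in $x$, integrated against $\eta_h$, gives
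$$\frac1h\int\varphi\,d(\mu_{t+h}-\mu_t)=\langle\nabla_x\varphi,\bv_h\rangle_{\mu_t}+O(|h|),\qquad\varphi\in C_c^\infty(\RR^{2d}).$$
The left side converges for each $\varphi_j$. Hence $\bv_h$ converges weakly to some $\bu_t\in\Tan_{\mu_t}$ with $\|\bu_t\|_{\mu_t}\leq|\bmu'|(t)$, and
\begin{equation}\label{E-weak}
\frac{d}{dt}\int\varphi\,d\mu_t=\langle\nabla_x\varphi,\bu_t\rangle_{\mu_t}\qquad\mbox{for all }\varphi\in C_c^\infty(\RR^{2d}).
\end{equation}
Now take $(X,Y,\omega)\sim\gamma$ and $(X,Z,\omega)\sim\eta_h$, with $Y$ and $Z$ conditionally independent given $(X,\omega)$. Then
$$W^2(\mu_{t+h},\sigma)\leq\|(Y-X)-(Z-X)\|^2=W^2(\mu_t,\sigma)-2h\langle\bv_h,\bb_\gamma\rangle_{\mu_t}+W^2(\mu_t,\mu_{t+h}),$$
and \eqref{E-super} follows from $\bv_h\rightharpoonup\bu_t$.

\step{2}{Measurability and uniqueness.}
Let $\bu^n_t$ be the orthogonal projection of $\bu_t$ onto the span of $\nabla_x\varphi_1,\dots,\nabla_x\varphi_n$. Its coefficients are obtained by applying the pseudoinverse of the Gram matrix $(\langle\nabla_x\varphi_i,\nabla_x\varphi_j\rangle_{\mu_t})_{i,j\leq n}$ to $(a_j'(t))_{j\leq n}$, so $\bu^n$ is Borel in $(t,x,\omega)$. For a.e. $t$ we have $\bu_t^n\to\bu_t$ in $L^2_{\mu_t}$ and $\|\bu^n_t\|_{\mu_t}\leq|\bmu'|(t)$. By dominated convergence $\bu^n$ is Cauchy in $L^2(d\mu_t\,dt)$ on compact time intervals, and its limit is a Borel version of $\bu$. Then \eqref{E-weak} gives the continuity equation for test functions $\zeta(t)\varphi(x,\omega)$, and by density for all test functions.

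Finally, any velocity field $\widetilde\bu$ satisfies $\langle\nabla_x\varphi_j,\widetilde\bu_t\rangle_{\mu_t}=a_j'(t)$ for all $j$ and a.e. $t$. Its projection onto $\Tan_{\mu_t}$ is therefore $\bu_t$.
\end{proof}

\section{Fibered gradient flows}\label{sec:flows}

\subsection{Subdifferential calculus}

Let $\EE:\XX\to(-\infty,+\infty]$ and $D(\EE):=\{\EE<\infty\}$.

\begin{defi}[Framework $\framework$]
Given $\lambda\in\RR$, the assumptions of \cite{PP} are the following.
\begin{enumerate}
\item[$(\mathcal{F}_1)$] $D(\EE)\neq\emptyset$.
\item[$(\mathcal{F}_2)$] $\EE$ is bounded below on some ball.
\item[$(\mathcal{F}_3)$] $\EE$ is lower semicontinuous with respect to $W$.
\item[$(\mathcal{F}_4)$] For all $\mu,\sigma_0,\sigma_1\in D(\EE)$ there is a random vector $(X,Y_0,Y_1,\omega)$ such that $(X,Y_i,\omega)$ has law in $\Gamma_o(\mu,\sigma_i)$ for $i=0,1$, and the law $\sigma_\theta$ of $(Y_\theta,\omega)$ satisfies
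$$\EE[\sigma_\theta]\leq(1-\theta)\EE[\sigma_0]+\theta\EE[\sigma_1]-\frac\lambda2\theta(1-\theta)\|Y_0-Y_1\|^2,\qquad\theta\in[0,1].$$
\end{enumerate}
\end{defi}

We assume $\framework$ throughout this section, although $(\mathcal{F}_2)$ will never be used.

\begin{defi}[Slope and subdifferential]
The slope of $\EE$ at $\mu\in D(\EE)$ is
$$|\partial\EE|[\mu]:=\limsup_{\sigma\to\mu}\frac{(\EE[\mu]-\EE[\sigma])^+}{W(\mu,\sigma)},$$
and $D(|\partial\EE|)$ is the set where it is finite. The subdifferential $\partial\EE[\mu]=\partial_{W_{2,\nu}}\EE[\mu]$ consists of the fields $\bxi\in L^2_\mu$ such that
$$\EE[\sigma]-\EE[\mu]\geq\inf_{\gamma\in\Gamma_o(\mu,\sigma)}\langle\bxi,\bb_\gamma\rangle_\mu+o(W(\mu,\sigma))\qquad\mbox{as }\sigma\to\mu.$$
Its elements of least norm form the set $\partial^\circ\EE[\mu]$.
\end{defi}

By the Cauchy--Schwarz inequality, $|\partial\EE|[\mu]\leq\|\bxi\|_\mu$ for every $\bxi\in\partial\EE[\mu]$.

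\begin{lem}[Supporting inequalities]\label{L-support}
Let $\mu,\sigma\in D(\EE)$, and set $\ell:=W(\mu,\sigma)$ and $R:=\EE[\sigma]-\EE[\mu]-\frac\lambda2\ell^2$. Then:
\begin{enumerate}[label=(\roman*)]
\item $R\geq-C_\mu(1+\ell)$, with $C_\mu$ independent of $\sigma$.
\item If $\mu\in D(|\partial\EE|)$, then $R\geq-|\partial\EE|[\mu]\,\ell$.
\item If $\bxi\in\partial\EE[\mu]$, then $R\geq\langle\bxi,\bb_\gamma\rangle_\mu$ for some $\gamma\in\Gamma_o(\mu,\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply $(\mathcal{F}_4)$ with $\sigma_0=\mu$ and $\sigma_1=\sigma$. Then $Y_0=X$, $W(\mu,\sigma_\theta)\leq\theta\ell$, and
\begin{equation}\label{E-quotient}
R+\frac\lambda2\theta\ell^2\geq\frac{\EE[\sigma_\theta]-\EE[\mu]}{\theta},\qquad\theta\in(0,1].
\end{equation}
By $(\mathcal{F}_3)$ there is $r\in(0,1]$ such that $\EE\geq\EE[\mu]-1$ on the ball of radius $r$ around $\mu$. The choice $\theta=r/(1+\ell)$ gives (i) with $C_\mu=1/r+|\lambda|/2$. Letting $\theta\to0$ gives (ii).

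For (iii), let $\gamma$ be the law of $(X,Y_1,\omega)$, and take any $\eta\in\Gamma_o(\mu,\sigma_\theta)$ with $0<\theta<1$. By gluing, we may add a random vector $X'$ with $(X',Y_\theta,\omega)\sim\eta$. We have $\|X'-Y_\theta\|\leq\theta\ell$, $\|Y_1-Y_\theta\|=(1-\theta)\ell$ and $\|X'-Y_1\|\geq\ell$. Therefore \eqref{E-Hilbert} yields
$$(1-\theta)^2\|X'-X\|^2=\|(1-\theta)X'+\theta Y_1-Y_\theta\|^2\leq\theta(1-\theta)\big(\theta+(1-\theta)-1\big)\ell^2=0.$$
So $X'=X$ and $\bb_\eta=\theta\bb_\gamma$. The right side of \eqref{E-quotient} is thus at least $\langle\bxi,\bb_\gamma\rangle_\mu+o(1)$ as $\theta\to0$.
\end{proof}

\begin{defi}[Three notions of solution]\label{D-solutions}
Let $\bmu\in AC^2_{\rm loc}(0,T;\XX)$, with tangent field $\bu$.
\begin{enumerate}[label=(\roman*)]
\item (Curve of maximal slope) $\EE[\mu_t]$ agrees a.e. with a non-increasing real function $E(t)$, and
\begin{equation}\label{MS}\tag{MS}
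E'(t)\leq-\tfrac12|\bmu'|^2(t)-\tfrac12|\partial\EE|^2[\mu_t]\qquad\mbox{for a.e. }t.
\end{equation}
\item (Gradient flow)
\begin{equation}\label{GF}\tag{GF}
\mu_t\in D(\EE)\quad\mbox{and}\quad-\bu_t\in\partial\EE[\mu_t]\qquad\mbox{for a.e. }t.
\end{equation}
\item (Solution of the EVI) For every $\sigma\in D(\EE)$,
\begin{equation}\label{EVI}\tag{EVI}
\frac12\frac{d}{dt}W^2(\mu_t,\sigma)+\frac\lambda2W^2(\mu_t,\sigma)\leq\EE[\sigma]-\EE[\mu_t]\qquad\mbox{for a.e. }t.
\end{equation}
\end{enumerate}
\end{defi}

Multiplying \eqref{EVI} by an exponential and integrating, we obtain
\begin{equation}\label{E-integrated}
e^{\lambda(t-s)}W^2(\mu_t,\sigma)-W^2(\mu_s,\sigma)\leq2\int_s^te^{\lambda(r-s)}(\EE[\sigma]-\EE[\mu_r])\,dr,\qquad0<s<t<T.
\end{equation}
The integral makes sense because $r\mapsto\EE[\mu_r]$ is lower semicontinuous, hence locally bounded below.

\subsection{Construction of the flow}

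We set
$$I(h):=\int_0^he^{\lambda r}\,dr,\qquad\mbox{so that}\qquad1+\lambda I(h)=e^{\lambda h},\qquad I(h+k)=I(h)+e^{\lambda h}I(k).$$

\begin{defi}[Chains]
For $\mu,\mu'\in D(\EE)$ and $h>0$ we write $\mu\xrightarrow{h}\mu'$ if
\begin{equation}\label{E-arrow}
e^{\lambda h}W^2(\mu',\sigma)-W^2(\mu,\sigma)\leq2I(h)(\EE[\sigma]-\EE[\mu'])\qquad\mbox{for all }\sigma\in D(\EE).
\end{equation}
A chain on a set $S\subseteq[0,\infty)$ is a family $(\mu_t)_{t\in S}$ with $\mu_s\xrightarrow{t-s}\mu_t$ for all $s<t$ in $S$.
\end{defi}

The choice $\sigma=\mu$ in \eqref{E-arrow} gives
\begin{equation}\label{E-Holder}
e^{\lambda h}W^2(\mu,\mu')\leq2I(h)(\EE[\mu]-\EE[\mu']),
\end{equation}
so the energy does not increase along an arrow. Moreover, arrows compose:
\begin{equation}\label{E-compose}
\mu\xrightarrow{h}\mu'\xrightarrow{k}\mu''\quad\Longrightarrow\quad\mu\xrightarrow{h+k}\mu''.
\end{equation}
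To see this, add the first inequality to $e^{\lambda h}$ times the second and use $\EE[\mu'']\leq\EE[\mu']$.

\begin{lem}[Proximal step]\label{L-step}
For $\mu\in D(\EE)$ and $h>0$ there is $J_h\mu\in D(\EE)$ such that
\begin{equation}\label{E-step}
e^{\lambda h}W^2(J_h\mu,\sigma)+W^2(J_h\mu,\mu)-W^2(\mu,\sigma)\leq2I(h)(\EE[\sigma]-\EE[J_h\mu])
\end{equation}
for all $\sigma\in D(\EE)$. In particular, $\mu\xrightarrow{h}J_h\mu$.
\end{lem}

\begin{proof}
Let $\Phi:=2I(h)\EE+W^2(\mu,\cdot)$. Since $1+\lambda I(h)=e^{\lambda h}>0$, Lemma \ref{L-support}(i) shows that $\Phi$ is bounded below. For $\sigma_0,\sigma_1\in D(\EE)$, combine $(\mathcal{F}_4)$ and \eqref{E-Hilbert} with $W(\mu,\sigma_\theta)\leq\|Y_\theta-X\|$ and $W(\sigma_0,\sigma_1)\leq\|Y_0-Y_1\|$ to get
$$\inf\Phi\leq\Phi(\sigma_\theta)\leq(1-\theta)\Phi(\sigma_0)+\theta\Phi(\sigma_1)-e^{\lambda h}\theta(1-\theta)W^2(\sigma_0,\sigma_1).$$
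With $\theta=\frac12$, this shows that a minimizing sequence is Cauchy. By $(\mathcal{F}_3)$ its limit $J_h\mu$ minimizes $\Phi$. Now take $\sigma_0=J_h\mu$ and $\sigma_1=\sigma$, subtract $\inf\Phi$, divide by $\theta$ and let $\theta\to0$. The result is $e^{\lambda h}W^2(J_h\mu,\sigma)\leq\Phi(\sigma)-\Phi(J_h\mu)$, which is \eqref{E-step}.
\end{proof}

\begin{lem}[Comparison of chains]\label{L-comparison}
Let $\bmu,\brho$ be chains on $\{0,h,\dots,nh\}$ whose energies all lie in one interval of length $M$. If $t=nh\leq T<\infty$, then
\begin{equation}\label{E-comparison}
e^{2\lambda t}W^2(\mu_t,\rho_t)\leq W^2(\mu_0,\rho_0)+CMh,
\end{equation}
where $C$ depends only on $\lambda$ and $T$. Consequently, any two chains on $[0,t]$ satisfy
\begin{equation}\label{E-contraction}
W(\mu_t,\rho_t)\leq e^{-\lambda t}W(\mu_0,\rho_0).
\end{equation}
\end{lem}

\begin{proof}
Write $q:=e^{\lambda h}$ and $\tau:=I(h)$, and index the grid points by $k=0,\dots,n$. Testing the arrow of $\bmu$ with $\rho_{k+1}$, and the arrow of $\brho$ with $\mu_k$, we find
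\begin{align*}
qW^2(\mu_{k+1},\rho_{k+1})-W^2(\mu_k,\rho_{k+1})&\leq2\tau(\EE[\rho_{k+1}]-\EE[\mu_{k+1}]),\\
qW^2(\mu_k,\rho_{k+1})-W^2(\mu_k,\rho_k)&\leq2\tau(\EE[\mu_k]-\EE[\rho_{k+1}]).
\end{align*}
Add $q$ times the first line to the second. Since $q-1=\lambda\tau$,
$$q^2W^2(\mu_{k+1},\rho_{k+1})-W^2(\mu_k,\rho_k)\leq2\tau\big(\EE[\mu_k]-\EE[\mu_{k+1}]+|\lambda|\tau M\big).$$
The right side is non-negative. Multiplying by $q^{2k}\leq e^{2|\lambda|T}$ and summing over $k<n$ gives
$$e^{2\lambda t}W^2(\mu_t,\rho_t)-W^2(\mu_0,\rho_0)\leq2e^{2|\lambda|T}\tau M(1+|\lambda|n\tau).$$
As $\tau\leq e^{|\lambda|T}h$, this is \eqref{E-comparison}. The energies of two chains on $[0,t]$ are monotone, hence bounded. So \eqref{E-contraction} follows by taking $h=t/n$ and $n\to\infty$.
\end{proof}

\begin{pro}[Existence]\label{P-existence}
Every $\mu_0\in D(\EE)$ is the initial point of a chain on $[0,\infty)$.
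\end{pro}

\begin{proof}
Fix $T\in(0,\infty)$ with $2e^{-|\lambda|T}>1$. Suppose that $\mu_0\xrightarrow{t}\mu$ with $t\leq T$, and let $\ell:=W(\mu_0,\mu)$. By \eqref{E-Holder} and Lemma \ref{L-support}(i),
$$(2e^{\lambda t}-1)\ell^2\leq2C_{\mu_0}I(T)(1+\ell).$$
This bounds $\ell$. Using Lemma \ref{L-support}(i) again, we get $\EE[\mu_0]-M\leq\EE[\mu]\leq\EE[\mu_0]$, with $M$ independent of $t$ and $\mu$.

Let $h_n:=2^{-n}T$, $S_n:=\{0,h_n,\dots,T\}$ and $\mu^n_{kh_n}:=(J_{h_n})^k\mu_0$. By \eqref{E-compose}, $\bmu^m$ is a chain on $S_m$, and hence on $S_n$ for every $n\leq m$. Thus \eqref{E-comparison} gives
$$e^{2\lambda t}W^2(\mu_t^n,\mu_t^m)\leq CMh_n,\qquad t\in S_n,\quad m\geq n.$$
Therefore $\mu_t:=\lim_n\mu^n_t$ exists for $t\in S:=\bigcup_nS_n$. By $(\mathcal{F}_3)$ we have $\EE[\mu_t]\leq\EE[\mu_0]$ and \eqref{E-arrow} passes to the limit, so $\bmu$ is a chain on $S$. It is uniformly continuous by \eqref{E-Holder} and the energy bound. Its continuous extension is a chain on $[0,T]$, again by $(\mathcal{F}_3)$. Since $T$ depends only on $\lambda$, we can restart at $T,2T,\dots$ and join the pieces by \eqref{E-compose}.
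\end{proof}

\begin{pro}[Regularity]\label{P-regularity}
Let $\bmu$ be a chain on $[0,T)$, and set $E(t):=\EE[\mu_t]$ and $g(t):=|\partial\EE|[\mu_t]$. Then $\bmu$ is continuous on $[0,T)$, both $\bmu$ and $E$ are locally Lipschitz on $(0,T)$, \eqref{EVI} holds, and
\begin{equation}\label{E-energy}
-E'=|\bmu'|^2=g^2\qquad\mbox{a.e.}
\end{equation}
Moreover, for all $0<s\leq t<T$ and $\sigma\in D(\EE)$,
\begin{equation}\label{E-apriori}
e^{\lambda s}W^2(\mu_s,\sigma)+2I(s)(E(s)-\EE[\sigma])+I(s)^2e^{2\lambda(t-s)}g(t)^2\leq W^2(\mu_0,\sigma).
\end{equation}
\end{pro}

\begin{proof}
By \eqref{E-Holder}, $E$ is non-increasing and $\bmu$ is continuous.

\step{1}{The curve is locally Lipschitz.}
Let $L(t):=\limsup_{h\downarrow0}W(\mu_{t-h},\mu_t)/h$. Time shifts of chains are chains, so \eqref{E-contraction} gives
\begin{equation}\label{E-shift}
e^{\lambda t}W(\mu_{t-h},\mu_t)\leq e^{\lambda s}W(\mu_{s-h},\mu_s),\qquad0<h\leq s\leq t<T.
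\end{equation}
If the monotone function $E$ is differentiable at $s$, then $L(s)^2\leq-2E'(s)<\infty$ by \eqref{E-Holder}. The right side of \eqref{E-shift} is then $O(h)$, so $\bmu$ is locally Lipschitz on $[s,T)$. Such points $s$ accumulate at $0$. Hence $\bmu$ is locally Lipschitz on $(0,T)$, $L=|\bmu'|$ a.e., and $e^{\lambda t}L(t)$ is finite and non-increasing.

\step{2}{The EVI and the energy identity.}
The relation $\mu_{t-h}\xrightarrow{h}\mu_t$ can be written as
\begin{equation}\label{E-backward}
\frac{W^2(\mu_t,\sigma)-W^2(\mu_{t-h},\sigma)}{2I(h)}+\frac\lambda2W^2(\mu_t,\sigma)\leq\EE[\sigma]-E(t).
\end{equation}
Letting $h\downarrow0$ gives \eqref{EVI}. By the triangle inequality it also gives, for every $t>0$,
$$E(t)-\EE[\sigma]\leq L(t)W(\mu_t,\sigma)-\frac\lambda2W^2(\mu_t,\sigma).$$
Thus $g\leq L$ on $(0,T)$. Taking $\sigma=\mu_{t'}$ with $t'>t$ shows that $E$ is locally Lipschitz.

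Let $s$ be a point where $E'$ and $|\bmu'|$ exist. Put $\sigma=\mu_s$ in \eqref{E-integrated}, divide by $(t-s)^2$ and let $t\downarrow s$. This gives the first inequality in
$$|\bmu'|^2(s)\leq-E'(s)\leq g(s)|\bmu'|(s),$$
and the second follows from the definition of the slope. Since $g(s)\leq L(s)=|\bmu'|(s)$, we obtain \eqref{E-energy}.

\step{3}{Proof of \eqref{E-apriori}.}
As $\bmu$ is continuous and $E$ is bounded near $0$, we may use \eqref{E-integrated} on $[0,s]$. An integration by parts yields
$$e^{\lambda s}W^2(\mu_s,\sigma)-W^2(\mu_0,\sigma)\leq2I(s)(\EE[\sigma]-E(s))+2\int_0^sI(r)E'(r)\,dr.$$
For a.e. $r<s$ we have $-E'(r)=L(r)^2\geq e^{2\lambda(t-r)}L(t)^2\geq e^{2\lambda(t-r)}g(t)^2$. We conclude with the identity $2\int_0^sI(r)e^{-2\lambda r}\,dr=I(s)^2e^{-2\lambda s}$, which is checked by differentiating.
\end{proof}

\subsection{Equivalence of the notions and proof of Theorem A}

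\begin{theo}[Equivalence]\label{T-equivalence}
Let $\EE$ satisfy framework $\framework$ and let $\bmu\in AC^2_{\rm loc}(0,T;\XX)$. Then each of \eqref{MS}, \eqref{GF} and \eqref{EVI} holds if, and only if, $\bmu$ is a chain on $(0,T)$. In that case $-\bu_t\in\partial^\circ\EE[\mu_t]$ for a.e. $t$.
\end{theo}

\begin{proof}
~
\step{1}{A chain satisfies all three conditions.}
Proposition \ref{P-regularity}, applied from any positive starting time, gives \eqref{EVI} and \eqref{MS}. Let $t$ be a time at which \eqref{E-super} holds. Insert \eqref{E-super}, with $-h$ in place of $h$, into \eqref{E-backward} and let $h\downarrow0$:
$$\EE[\sigma]-\EE[\mu_t]\geq\langle-\bu_t,\bb_\gamma\rangle_{\mu_t}+\frac\lambda2W^2(\mu_t,\sigma)\qquad\mbox{for all }\sigma\in D(\EE),\ \gamma\in\Gamma_o(\mu_t,\sigma).$$
This proves \eqref{GF}. The subgradient $-\bu_t$ has least norm, because $\|\bu_t\|_{\mu_t}\leq|\bmu'|(t)=|\partial\EE|[\mu_t]$ for a.e. $t$ by \eqref{E-energy}.

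\step{2}{\eqref{GF} implies \eqref{EVI}.}
Fix $\sigma\in D(\EE)$. For a.e. $t$, take the plan $\gamma$ of Lemma \ref{L-support}(iii) with $\mu=\mu_t$ and $\bxi=-\bu_t$. By \eqref{E-super} with $h\downarrow0$,
$$\frac12\frac{d}{dt}W^2(\mu_t,\sigma)\leq\langle-\bu_t,\bb_\gamma\rangle_{\mu_t}\leq\EE[\sigma]-\EE[\mu_t]-\frac\lambda2W^2(\mu_t,\sigma).$$

\step{3}{\eqref{MS} implies \eqref{EVI}.}
Let $N$ be the null set where $E(t)\neq\EE[\mu_t]$. Fix $t\notin N$ at which $E'$ and $|\bmu'|$ exist and \eqref{MS} holds, so that $g:=|\partial\EE|[\mu_t]<\infty$. We let $h\downarrow0$ with $t+h\notin N$, and set $\rho_h:=J_h\mu_t$ and $\ell:=W(\rho_h,\mu_t)$. By Lemma \ref{L-support}(ii),
$$\ell^2+2I(h)(\EE[\rho_h]-E(t))\geq e^{\lambda h}\ell^2-2I(h)g\ell\geq-e^{-\lambda h}I(h)^2g^2.$$
Hence \eqref{E-step} with $\sigma=\mu_{t+h}$ gives
\begin{align*}
e^{\lambda h}W^2(\rho_h,\mu_{t+h})&\leq W^2(\mu_t,\mu_{t+h})+2I(h)(E(t+h)-E(t))+e^{-\lambda h}I(h)^2g^2\\
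&=h^2\big(|\bmu'|^2(t)+2E'(t)+g^2\big)+o(h^2).
\end{align*}
The last bracket is non-positive by \eqref{MS}, so $W(\rho_h,\mu_{t+h})=o(h)$. For an arbitrary $\sigma\in D(\EE)$, \eqref{E-step} also gives
$$\frac{W^2(\rho_h,\sigma)-W^2(\mu_t,\sigma)}{2I(h)}+\frac\lambda2W^2(\rho_h,\sigma)\leq\EE[\sigma]-\EE[\rho_h].$$
Here $W^2(\rho_h,\sigma)=W^2(\mu_{t+h},\sigma)+o(h)$, and $\liminf\EE[\rho_h]\geq\EE[\mu_t]$ by $(\mathcal{F}_3)$. Thus \eqref{EVI} holds at $t$ whenever the derivative in it exists.

\step{4}{A solution of \eqref{EVI} is a chain.}
The function $E(t):=\EE[\mu_t]$ is lower semicontinuous and finite a.e. Let $s<t$ with $E(s)<\infty$, and let $r$ be the largest point of $[s,t]$ with $E(r)\leq E(s)$. If $r<t$, then $E>E(r)$ on $(r,t]$. In that case \eqref{E-integrated} on $[r,t]$ with $\sigma=\mu_r$ would have a non-negative left side and a negative right side. Hence $r=t$, so $E$ is non-increasing and finite everywhere. Bounding the energy below by $E(t)$ in the integral in \eqref{E-integrated}, we obtain $\mu_s\xrightarrow{t-s}\mu_t$.
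\end{proof}

\begin{theo}[Theorem A]\label{T-A}
Let $\nu\in\mathcal{P}(\RR^d)$, let $\EE$ satisfy framework $\framework$ with $\lambda\in\RR$, and let $\mu_0\in D(\EE)$.
\begin{enumerate}[label=(\roman*)]
\item (Existence and uniqueness) There is exactly one $\bmu\in AC^2_{\rm loc}(0,\infty;\XX)$ with $W(\mu_t,\mu_0)\to0$ as $t\downarrow0$ that satisfies one, and hence all, of the conditions in Definition \ref{D-solutions}. With its tangent field, it solves \eqref{E-intro} in the sense of distributions.
\item (Regularity) The curve is locally Lipschitz on $(0,\infty)$. For every $t>0$ we have $\mu_t\in D(|\partial\EE|)$, $\EE[\mu_t]+\int_0^t|\bmu'|^2=\EE[\mu_0]$, and
\begin{align}
\EE[\mu_t]&\leq\EE[\sigma]+\frac{W^2(\mu_0,\sigma)}{2I(t)},&&\sigma\in D(\EE),\label{E-A1}\\
e^{2\lambda(t-s)}|\partial\EE|^2[\mu_t]&\leq\frac{|\partial\EE|^2[\sigma]}{2e^{\lambda s}-1}+\frac{W^2(\mu_0,\sigma)}{I(s)^2},&&\sigma\in D(|\partial\EE|),\label{E-A2}
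\end{align}
for any $s\in(0,t]$ with $2e^{\lambda s}>1$. In particular, if $\lambda\geq0$,
\begin{equation}\label{E-A3}
\EE[\mu_t]\leq\EE[\sigma]+\frac{W^2(\mu_0,\sigma)}{2t},\qquad|\partial\EE|^2[\mu_t]\leq|\partial\EE|^2[\sigma]+\frac{W^2(\mu_0,\sigma)}{t^2}.
\end{equation}
\item (Stability) The flows issued at $\mu_0^1,\mu_0^2\in D(\EE)$ satisfy $W(\mu_t^1,\mu_t^2)\leq e^{-\lambda t}W(\mu_0^1,\mu_0^2)$ for all $t>0$.
\end{enumerate}
\end{theo}

\begin{proof}
The chain of Proposition \ref{P-existence} is a solution, by Proposition \ref{P-regularity} and Theorem \ref{T-equivalence}. Conversely, any solution is a chain on $(0,\infty)$, and letting $s\downarrow0$ in $\mu_s\xrightarrow{t-s}\mu_t$ shows that it is a chain on $[0,\infty)$. Hence \eqref{E-contraction} gives uniqueness and (iii).

In (ii), the Lipschitz property is part of Proposition \ref{P-regularity}. The energy identity follows from \eqref{E-energy}, since $\EE[\mu_t]\to\EE[\mu_0]$ as $t\downarrow0$ by monotonicity and $(\mathcal{F}_3)$. The finiteness of the slope and \eqref{E-A1} follow from \eqref{E-apriori} with $s=t$. Next, let $\sigma\in D(|\partial\EE|)$ and $\ell:=W(\mu_s,\sigma)$. By Lemma \ref{L-support}(ii) at the point $\sigma$, the first two terms of \eqref{E-apriori} add up to at least
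$$(2e^{\lambda s}-1)\ell^2-2I(s)|\partial\EE|[\sigma]\,\ell\geq-\frac{I(s)^2|\partial\EE|^2[\sigma]}{2e^{\lambda s}-1}.$$
This proves \eqref{E-A2}. If $\lambda\geq0$, we take $s=t$ and use $I(t)\geq t$ to get \eqref{E-A3}.
\end{proof}

\appendix

\section{Two examples}\label{app}

The following examples justify Remark \ref{R-statement}. They are not used in the proofs.

\begin{eje}[The a priori bounds]\label{X-quadratic}
The energy $\EE[\mu]=\frac\lambda2\int|x|^2\,d\mu$ satisfies $\framework$, by gluing and \eqref{E-Hilbert}. Its slope at $\delta_a\otimes\nu$ is $|\lambda||a|$, and the curve $\mu_t=\delta_{e^{-\lambda t}a}\otimes\nu$ satisfies \eqref{EVI} with equality. Take $|a|=1$ and $\sigma=\delta_0\otimes\nu$.

If $\lambda=1$ and $t=2$, then $\EE[\mu_0]=\frac12>\frac14=\EE[\sigma]+W^2(\mu_0,\sigma)/(2t)$. So $\EE[\mu_t]$ cannot be replaced by $\EE[\mu_0]$ in \eqref{E-A3}. If $\lambda=-1$, the second bound in \eqref{E-A3} would read $e^2\leq1$ at $t=1$. The first fails at $t=2$ for $\sigma=\delta_b\otimes\nu$ with $|b|$ large.
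\end{eje}

\begin{eje}[Finite slope and empty subdifferential]\label{X-empty}
This example is due to {\sc G. A. Bonaschi}, {\sc J. A. Carrillo}, {\sc M. Di Francesco} and {\sc M. A. Peletier} \cite[Section 5]{BCDP}. Let $d=1$ and $\nu=\delta_0$, so that $\XX=\mathcal{P}_2(\RR)$. In terms of the quantile function $Q_\mu$, set
$$\EE[\mu]:=-\iint|x-x'|\,d\mu(x)\,d\mu(x')=-2\int_0^1(2s-1)Q_\mu(s)\,ds.$$
This energy is $2$-Lipschitz, so its slope is finite everywhere. Taking quantile functions for $X,Y_0,Y_1$ shows that it satisfies $\framework$ with $\lambda=0$. For $\sigma_\varepsilon=\frac12(\delta_{-\varepsilon}+\delta_\varepsilon)$ we have $\EE[\sigma_\varepsilon]-\EE[\delta_0]=-\varepsilon=-W(\delta_0,\sigma_\varepsilon)$, while the only plan from $\delta_0$ to $\sigma_\varepsilon$ has $\bb_\gamma=0$. Hence $\partial\EE[\delta_0]=\emptyset$, whereas \cite[Proposition 3.32]{PP} asserts that a finite slope yields a subgradient.
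\end{eje}

\end{document}
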